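\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\ph}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Lim}{Lim}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\parskip \smallskipamount

\begin{document}

\title{Closed Forms for All Shifts of Andrews's Binomial Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koutschan and Thanatipanonda evaluated a determinant of Andrews as a single sum.
It is the member $s=t=1$ of a family $D_{s,t}(n)$ that counts cyclically
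symmetric rhombus tilings of hexagons with holes. We evaluate this family for all
integers $s$ and $t$, with an arbitrary sixth root of unity in front of the
Kronecker delta. The result is an explicit product times a determinant of single
sums, whose order does not depend on $n$. For fixed $s,t\geq0$ we then show that
the sum of Koutschan and Thanatipanonda is the only one that is needed, and we
determine exactly when a product formula exists. In particular, the known list of
product formulas for the signs $\pm1$ is complete in this quadrant.
\end{abstract}

\section{Introduction}

In his work on cyclically symmetric and descending plane partitions,
Andrews~\cite{Andrews79} found a product formula for the determinant
\[
  \det_{0\leq i,j<n}\left(\delta_{i,j}+\binom{\mu+i+j-2}{j}\right).
\]
Ciucu, Eisenk\"olbl, Krattenthaler and Zare~\cite{CEKZ} discovered that there is
still a product formula when the Kronecker delta is multiplied by a sixth root of
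unity, and Rosengren~\cite{Rosengren} explained these evaluations by orthogonal
polynomials.

Things change when the corner of the matrix is moved from $(0,0)$ to $(s,t)$. The
case $(1,1)$ goes back to Andrews~\cite{Andrews80} and is Problem~34
in~\cite{Krattenthaler05}. After a partial solution in~\cite{KT13}, Koutschan and
Thanatipanonda~\cite[Thm.~13]{KT19} wrote this determinant as a single sum. They
also evaluated the determinants with corner $(s,0)$. Du, Koutschan,
Thanatipanonda and Wong~\cite{DKTW} admitted both signs of the delta and proved
the conjectured product formulas on the lines $\min(s,t)=\pm1$, each of which
requires certain parities. For $\min(s,t)\geq2$, the only evaluation that we know
of is~\cite[Thm.~5]{KT13}, where $s=t=2$, the sign is negative, and $n$ is odd.

This paper treats all corners and all sixth roots of unity. We translate the
problem into power series (Section~\ref{sec.back}) and construct polynomials that
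triangularize the unshifted matrix (Section~\ref{sec.poly}). With their help we
write the shifted determinant as a product times a determinant of single sums, of
order at most $|\min(s,t)|$ (Section~\ref{sec.closed}). For $\min(s,t)=\pm1$
this gives a single-sum formula without any parity condition. In
Section~\ref{sec.one} we show that for fixed $s,t\geq0$ the small determinant is a
polynomial in the sum from~\cite{KT19} and its summand. This allows us to decide,
for all $s,t\geq0$, whether there is a product formula
(Section~\ref{sec.class}). None of the new arguments needs computer algebra.
Our object of study is the following.

\begin{defn}
For $s,t\in\Z$, $n\geq1$, $\omega\in\C$, and an indeterminate $\mu$, let
\[
  D^\omega_{s,t}(n):=\det_{\substack{s\leq i<s+n\\ t\leq j<t+n}}
  \left(\omega\,\delta_{i,j}+\binom{\mu+i+j-2}{j}\right).
\]
\end{defn}

Thus $D^1_{s,t}$ is the determinant $D_{s,t}$ of~\cite{KT19}, and $D^{-1}_{s,t}$
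is the determinant $E_{s,t}$ of~\cite{DKTW}.

\paragraph{Notation.}
We write $(x)_k=\Gamma(x+k)/\Gamma(x)$ for $k\in\Z$. A binomial coefficient with
negative lower index is $0$, and an empty determinant is $1$. Throughout,
\[
  b=\mu-1,\qquad \ph=z(1-z),\qquad \vt=1-2z,\qquad \partial=d/dz,
\]
so that $\partial\ph=\vt$ and $\vt^2=1-4\ph$. The letter $\xi$ denotes either
primitive sixth root of unity; note that $\bar\xi=1-\xi=-\xi^2$. The parameter $c$
is always of the form $\pm\mu$ plus an integer. Residues are taken at $z=0$ unless
another point is indicated.

\section{Background}\label{sec.back}

For $s,t\geq0$ and integers $\mu\geq2$, our determinant is a generating function
for the cyclically symmetric rhombus tilings of a hexagon with four triangular
holes~\cite[Sec.~2]{KT19}. The central hole has size $\mu-2$, the other three have
size $|s-t|$, and they are joined to it by barriers of length $\min(s,t)$. The
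choice $\omega=(-1)^{s-t}$ gives the plain count. In this picture, the order of
our small determinant is the length of the barriers.

We shall work with power series instead of tilings; related determinants were
treated by substitutions in generating functions by Gessel and
Xin~\cite{GesselXin}. For a polynomial $f$ put
\[
  (T_cf)(z):=(1-z)^{-c}f\Bigl(\frac1{1-z}\Bigr).
\]
For $i,j\geq0$ the $(i,j)$-entry of our matrix is $a_{i,j}=[z^j](\omega+T_b)z^i$.
Since $(b)_i(b+i)_j=(b)_j(b+j)_i$, we also have, for $j\geq0$,
\begin{equation}\label{eq.transp}
  a_{i,j}=\frac{(b)_j}{j!}\,\frac{i!}{(b)_i}\,[z^i](\omega+T_b)z^j\quad(i\geq0),
  \qquad
  a_{i,j}=\frac{(b)_j}{j!}\,\frac{(b+j)_i}{(b)_i}\quad(i<0).
\end{equation}
We first dispose of the elementary cases; compare~\cite[Sec.~6]{KT19}
and~\cite[Sec.~2]{DKTW}.

\begin{prop}\label{prop.easy}
\begin{enumerate}
\item[(a)] If $t\geq0$, then $D^0_{s,t}(n)=\prod_{i=0}^{t-1}(b+s+i)_n/(i+1)_n$.
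  This is also the value of $D^\omega_{s,t}(n)$ when $n\leq|s-t|$.
\item[(b)] If $s,t\geq0$, then
  $D^\omega_{s,t}(n)/D^0_{s,t}(n)=D^\omega_{t,s}(n)/D^0_{t,s}(n)$.
\item[(c)] Let $t<0$. If $s>t$, or if $s<t$ and $s+n<0$, then
  $D^\omega_{s,t}(n)=0$. If $s=t$ and $s+n<0$, then $D^\omega_{s,t}(n)=\omega^n$.
\end{enumerate}
\end{prop}
\begin{proof}
The product in (a) is~\cite[Prop.~14]{KT19}, and for $n\leq|s-t|$ the matrix
contains no delta. Part~(b) follows from~\eqref{eq.transp}. In (c) the matrix has
a zero column or is $\omega$ times the identity.
\end{proof}

\begin{lem}\label{lem.comm}
Let $V=(z-\xi)\partial+c-1$ and $Z=3\ph\partial+(c+1)\vt$. For every polynomial~$f$,
\begin{align*}
  T_c\bigl((z-\xi)f\bigr)&=\xi(z-\xi)T_{c+1}f, & T_c(\ph f)&=-\ph\,T_{c+3}f,\\
  T_cVf&=\xi\,VT_{c-1}f, & T_cZf&=-ZT_{c+1}f.
\end{align*}
\end{lem}
\begin{proof}
We have $T_{-1}(z-\xi)=\xi(z-\xi)$ and $T_{-3}\ph=-\ph$. The first line follows
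from $T_{d+e}(gf)=T_dg\cdot T_ef$. The rule $(T_ef)'=eT_{e+1}f+T_{e+2}f'$ gives
\[
  T_{d+e+2}(d\,gf'-e\,g'f)=d\,T_dg\cdot(T_ef)'-e\,(T_dg)'\cdot T_ef,
\]
and the second line is obtained with $(g,d,e)=(z-\xi,-1,c-1)$ and $(\ph,-3,c+1)$.
\end{proof}

\section{Auxiliary Polynomials}\label{sec.poly}

Given a sixth root of unity $\eta$, we look for polynomials $B$ such that
$(\eta+T_c)B$ vanishes to high order at $z=0$. This amounts to triangularizing the
unshifted matrix, an idea that underlies, in different forms, the proofs
in~\cite{Andrews79} and~\cite{Rosengren}. We need the polynomials themselves, and
we obtain all of them from one series. Let
\[
  F^c_\kappa(x):=\sum_{k\geq0}f_k(\kappa,c)\,x^k,\qquad
  f_k(\kappa,c):=\frac{4^k\,(-\kappa)_k\,(\frac c2)_k\,(\frac c2+\kappa+\frac12)_k}
                      {k!\,(-2\kappa)_k\,(c+2\kappa+1)_k},
\]
and for integers $p\geq0$ let
\[
  H^c_p:=\frac{(-1)^p}{f_p(p,c)}\sum_{k=0}^pf_k(p,c)\,\ph^k,\qquad
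  h_p(c):=\frac{4^{p+1}\,(\frac c2+p)_{p+1}\,(\frac c2+2p+\frac12)_{p+1}}
               {(p+1)_{p+1}\,(c+3p+1)_{p+1}}.
\]
The polynomial $H^c_p$ is monic of degree $2p$ in $z$. With the convention
$h_{-1}(c):=2$ we have
\begin{equation}\label{eq.hratio}
  h_{p-1}(c+4)=\frac{2(2p+1)(c+3p+1)}{(c+2p)(c+6p+1)}\,h_p(c)\qquad(p\geq0).
\end{equation}

\begin{lem}\label{lem.pade}
The series $R^c_p:=(T_c-1)H^c_p$ equals
$h_p(c)\,\ph^{2p+1}F^{c+6p+3}_{-p-1}(\ph)$.
\end{lem}
\begin{proof}
Extend $T_c$ to power series $G(\ph)$ by $T_cG=(1-z)^{-c}G\bigl(-z/(1-z)^2\bigr)$.
The rule $T_c(\ph G)=-\ph T_{c+3}G$ remains valid. For
$2\kappa\notin\{0,1,2,\dots\}$, Bailey's cubic transformation~\cite{Bailey} states
that
\[
  F^c_\kappa(x)=(1-x)^{-c/2}\,
  {}_3F_2\left(\begin{matrix}\frac c6,\ \frac c6+\frac13,\ \frac c6+\frac23\\[2pt]
  \frac12-\kappa,\ \frac c2+\kappa+1\end{matrix};\ \frac{27x^2}{4(1-x)^3}\right).
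\]
For $x=-z/(1-z)^2$ we have $1-x=(1-\ph)/(1-z)^2$ and
$x^2/(1-x)^3=\ph^2/(1-\ph)^3$. Hence $T_c$ fixes $F^c_\kappa(\ph)$.

Now let $\kappa\to p$ coefficientwise. The terms with $p<k\leq2p$ disappear, and
the limit is
\[
  (-1)^pf_p(p,c)H^c_p+f^*\ph^{2p+1}F^{c+6p+3}_{-p-1}(\ph),\qquad
  f^*=\frac{(-1)^p\,4^{2p+1}\,p!^2\,(\frac c2)_{2p+1}\,(\frac c2+p+\frac12)_{2p+1}}
           {2\,(2p)!\,(2p+1)!\,(c+2p+1)_{2p+1}}.
\]
This sum is fixed by $T_c$. Its second term changes sign under $T_c$, because
$T_{c+6p+3}$ fixes $F^{c+6p+3}_{-p-1}(\ph)$. The claim follows from
$2(-1)^pf^*/f_p(p,c)=h_p(c)$.
\end{proof}

\begin{defn}\label{def.B}
With $V$ and $Z$ as in Lemma~\ref{lem.comm}, the polynomials $B_N=B^{c,\eta}_N$
are given by $B_0^{c,1}=1$ and
\begin{gather*}
  B^{c,-1}_{2p}=H^c_p,\qquad
  B^{c,1}_{2p+2}=-\ph H^{c+3}_{p},\qquad
  B^{c,\pm1}_{2p+1}=-\frac{ZB^{c+1,\mp1}_{2p}}{2(c+3p+1)},\\
  B^{c,-\xi}_{2p}=\frac{VH^{c-1}_p}{c+2p-1},\qquad
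  B^{c,-\xi}_{2p+1}=(z-\xi)H^{c+1}_p,\qquad
  B^{c,\xi}_N=\frac{(z-\xi)B^{c+1,1}_N-(z-\bar\xi)B^{c+1,-\bar\xi}_N}{\lambda_N},
\end{gather*}
where $\lambda_{2p}=(1-2\xi)(c+3p)/(c+2p)$ and $\lambda_{2p+1}=\frac32(1-2\xi)$.
\end{defn}

Put $N'=N$ if $\eta\neq-1$. If $\eta=-1$, put $(2p)'=2p+1$ and $(2p+1)'=2p$.

\begin{prop}\label{prop.B}
The polynomial $B_N$ is monic of degree $N$, and
$S_N:=(\eta+T_c)B_N=\nu_Nz^{N'}+O(z^{N'+1})$, where $\nu_N=\nu_N^{c,\eta}$ is as
follows:
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|cc}
  \eta & \nu_{2p} & \nu_{2p+1}\\ \hline
  -1 & h_p(c) & \dfrac{2p+1}{c+2p}\,h_p(c)\\
  1 & h_{p-1}(c+3) & \dfrac{c+6p+4}{2(c+3p+1)}\,h_p(c+1)\\
  -\xi & \dfrac{\bar\xi\,(2p+1)}{c+2p-1}\,h_p(c-1) & \bar\xi\,h_p(c+1)\\
  \xi & \dfrac{(1+\xi)(2p+1)(c+4p+1)}{(c+3p)(c+6p+1)}\,h_p(c)
      & \dfrac{(1+\xi)(c+4p+3)}{3(c+3p+2)}\,h_p(c+2)
\end{array}
\]
\end{prop}
\begin{proof}
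The first claim is immediate unless $\eta=\xi$. In that case expand in powers of
$z-\frac12$. The coefficient of $(z-\frac12)^{N-1}$ is $0$ in $B^{c+1,1}_N$. In
$B^{c+1,-\bar\xi}_N$ it is $(\xi-\frac12)\gamma_N$, with $\gamma_{2p}=2p/(c+2p)$
and $\gamma_{2p+1}=1$. So the numerator of $B_N^{c,\xi}$ has degree $N$ and leading
coefficient $(\frac12-\xi)(2+\gamma_N)=\lambda_N$.

We have $S_0^{c,1}=1+(1-z)^{-c}$, and Lemma~\ref{lem.comm} gives
\begin{equation}\label{eq.S}
\begin{gathered}
  S^{c,-1}_{2p}=R^c_p,\qquad S^{c,1}_{2p+2}=\ph R^{c+3}_p,\qquad
  S^{c,\pm1}_{2p+1}=\frac{ZS^{c+1,\mp1}_{2p}}{2(c+3p+1)},\qquad
  S^{c,-\xi}_{2p}=\frac{\xi\,VR^{c-1}_p}{c+2p-1},\\
  S^{c,-\xi}_{2p+1}=\xi(z-\xi)R^{c+1}_p,\qquad
  \lambda_NS^{c,\xi}_N=\xi(z-\xi)S^{c+1,1}_N-\bar\xi(z-\bar\xi)S^{c+1,-\bar\xi}_N.
\end{gathered}
\end{equation}
The lowest terms are now read off from Lemma~\ref{lem.pade}. They are brought into
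the stated form by~\eqref{eq.hratio} and $\bar\xi/(1-2\xi)=(1+\xi)/3$.
\end{proof}

For $K\geq0$ we define a product $A_K=A_K(c,\eta)$. If $\eta\neq-1$, let
$A_K=\prod_{N<K}\nu_N$. If $\eta=-1$, let
\[
  A_{2p}=(-1)^p\prod_{N<2p}\nu_N,\qquad A_{2p+1}=-\nu_{2p+1}A_{2p}.
\]
We also put $N_i=K+i$, except that $N_0=K-1$ when $\eta=-1$ and $K$ is odd.

\begin{lem}\label{lem.elim}
Let $L_0,\dots,L_{m-1}$ be linear functionals on polynomials. Let $\Phi$ be the
determinant of the matrix whose $k$-th row, for $0\leq k<K+m$, is
\[
  \bigl([z^0](\eta+T_c)z^k,\ \dots,\ [z^{K-1}](\eta+T_c)z^k,\
  L_0(z^k),\ \dots,\ L_{m-1}(z^k)\bigr).
\]
If $\eta^6=1$, then $\Phi=A_K\det_{0\leq i,j<m}\bigl(L_j(B_{N_i})\bigr)$, except
that $\Phi=0$ when $m=0$, $\eta=-1$, and $K$ is odd.
\end{lem}
\begin{proof}
Replacing $z^k$ by $B_k$ does not change $\Phi$. For $\eta\neq-1$ the first $K$
columns are then upper triangular with diagonal $\nu_0,\dots,\nu_{K-1}$. For
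$\eta=-1$ they become upper triangular when rows $2p$ and $2p+1$ are exchanged for
all $2p<K$. In the exceptional case the last row is zero.
\end{proof}

For $m=0$ this is the evaluation of~\cite{Andrews79,CEKZ}.

\section{Closed Form for $D^\omega_{s,t}(n)$}\label{sec.closed}

Together with Proposition~\ref{prop.easy}, the next theorem covers all $s,t\in\Z$
and all $n\geq1$.

\begin{thm}\label{thm.main}
Let $\omega^6=1$, and define $m,K,c,\eta,C$ and functionals $L_j$ as follows.
\begin{enumerate}
\item[(A)] If $s\geq t\geq0$, put $M=n+t$ and
\begin{gather*}
  m=t,\qquad K=M-s,\qquad c=3-\mu-3M,\qquad \eta=(-1)^{M+1}/\omega,\\
  C=\eta^{-K},\qquad L_j(z^k)=\binom{\mu+2M-3-k}{M-1-j}.
\end{gather*}
\item[(B)] If $s\leq\min(t,0)$, put $t_\pm=\max(\pm t,0)$ and
\begin{gather*}
  m=-s-t_-,\qquad K=n+s-t_+,\qquad c=b+3t_+,\qquad \eta=(-1)^{t_+}\omega,\\
  C=(-1)^{m(K+t_-)}\omega^{t_-}\prod_{j=t_+}^{t+n-1}\frac{(b)_j}{j!}
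    \prod_{i=0}^{s+n-1}\frac{i!}{(b)_i}\prod_{i=s}^{s+m-1}\frac1{(b)_i},\\
  L_j(z^k)=\frac{(l)_{t_+}}{(b+t_++k-l)_{l+t_+}},\quad\text{where } l=-s-j.
\end{gather*}
\end{enumerate}
Assume that $K\geq0$. Then
\[
  D^\omega_{s,t}(n)=C\cdot A_K(c,\eta)\cdot
  \det_{0\leq i,j<m}\bigl(L_j(B^{c,\eta}_{N_i})\bigr),
\]
except that $D^\omega_{s,t}(n)=0$ when $m=0$, $\eta=-1$, and $K$ is odd.
\end{thm}
\begin{proof}
By Lemma~\ref{lem.elim} it suffices to prove $D^\omega_{s,t}(n)=C\Phi$. We do this
for all $\omega\neq0$.

(A) Consider the $M$ series $z^j$ $(0\leq j<t)$ and $(\omega+T_b)z^i$
$(s\leq i<s+n)$. The matrix whose rows are their first $M$ Taylor coefficients has
determinant $D^\omega_{s,t}(n)$. For a polynomial $f$ and a series $G$ put
\[
  \ell_f(G):=\Res\,\ph^{-M}\,(T_cf)\,G\,dz.
\]
Since $T_c(z-1)^k=z^k+O(z^{k+1})$, the functionals $\ell_{z^k}$ with $0\leq k<M$
span the same space as $[z^0],\dots,[z^{M-1}]$. We use them as the new columns.
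This changes the determinant by a nonzero factor independent of~$\omega$.

We have $b+c=2-3M$, so the substitution $y=1/(1-z)$ gives
\[
  \ell_f(T_bz^i)=(-1)^M\Res_{y=1}\frac{f(y)\,y^i}{y^M(1-y)^M}\,dy.
\]
Let $\deg f<K+t$ and $i<s+n$. Then $\deg f+i\leq2M-2$, so there is no residue at
infinity, and the residues at $0$ and $1$ are opposite. Therefore
\begin{equation}\label{eq.dual}
  \ell_f\bigl((\omega+T_b)z^i\bigr)
  =(-1)^{M+1}[z^{M-1-i}]\,(1-z)^{-M}(1+\eta^{-1}T_c)f.
\end{equation}
The $s-t$ rows with $i\geq M$ do not involve $\omega$. By~\eqref{eq.dual} they
vanish in the first $K+t=M-(s-t)$ columns, so the matrix is block triangular. In
these columns, the rows with $s\leq i<M$ are a triangular transform, independent
of~$\omega$, of the rows $[z^j](1+\eta^{-1}T_c)z^k$ with $0\leq j<K$. The remaining
rows are given by
\begin{equation}\label{eq.Lres}
  \ell_{z^k}(z^j)=[z^{M-1-j}](1-z)^{\mu+2M-3-k}=(-1)^{M-1-j}L_j(z^k).
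\end{equation}
Hence $D^\omega_{s,t}(n)$ equals $\eta^{-K}\Phi$ times a factor independent
of~$\omega$. To find this factor, let $\omega\to0$. Then $\eta^{-K}\Phi$ tends to
$\det\bigl(L_j(z^{K+i})\bigr)$. After reversing rows and columns, this is
\[
  \det_{0\leq i,j<t}\binom{b+s+n-1+i}{n+j}
  =\prod_{i=0}^{t-1}\frac{(b+s+i)_n}{(i+1)_n}\cdot
   \det_{0\leq i,j<t}\binom{b+s-1+i}{j}.
\]
The last determinant is $1$. By Proposition~\ref{prop.easy}(a), the factor is $1$.

(B) If $t<0$, each column $j<0$ has the single nonzero entry $\omega$, in row $j$.
Deleting these rows and columns yields the factor $(-1)^{mt_-}\omega^{t_-}$. For
either sign of $t$, we are left with the rows $s\leq i<s+m$ and $0\leq i<t_++K$,
and the columns $t_+\leq j<t+n$. We take out the factors in~\eqref{eq.transp},
which gives the three products in~$C$. Now column $j$ corresponds to the polynomial
$f=z^j$. Row $i\geq0$ corresponds to the functional $[z^i](\omega+T_b)f$, and row
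$i=-l<0$ corresponds to
\[
  \Lambda_l(f)=\frac1{(l-1)!}\int_0^1z^{b-l-1}(1-z)^{l-1}f(z)\,dz.
\]
Here we take $b$ real and large, which suffices for an identity of rational
functions.

By a unitriangular change of basis we pass to the columns $z^{t_+}(z-1)^k$ with
$0\leq k<t_+$, followed by $(-\ph)^{t_+}z^k$ with $0\leq k<K+m$. On the first group,
the rows $0\leq i<t_+$ form a unitriangular matrix. On the second group they
vanish, because
\[
  (\omega+T_b)\bigl((-\ph)^{t_+}z^k\bigr)=\ph^{t_+}(\eta+T_c)z^k.
\]
The same identity shows that the next $K$ rows are a unitriangular transform of
$[z^j](\eta+T_c)z^k$, $0\leq j<K$. Finally, the beta integral gives
$\Lambda_l\bigl((-\ph)^{t_+}z^k\bigr)=(-1)^{t_+}L_j(z^k)$ for $l=-s-j$. Moving
these $m$ rows to the bottom costs the sign $(-1)^{m(t_++K)}$. Altogether we obtain
$(-1)^{mK}\Phi$, as required.
\end{proof}

Every entry $L_j(B_N)$ is a single terminating sum of hypergeometric terms. Indeed,
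Definition~\ref{def.B} expands $B_N$ in terms $z^a\ph^k$ with bounded $a$, and in
the two cases we have, respectively,
\[
  L_j(z^a\ph^k)=\binom{\mu+2M-3-a-2k}{M-1-j-k},\qquad
  L_j(z^a\ph^k)=\frac{(l)_{t_++k}}{(b+t_++k+a-l)_{l+t_++k}}.
\]
As an example, take $s=t=n=\mu=2$ and $\omega=1$. Then $c=-11$, $\eta=-1$,
$A_2=11$, $B_2=\frac2{11}-\ph$, and $B_3=\frac12\ph\vt$. The theorem reads
\[
  \begin{vmatrix}7&10\\10&21\end{vmatrix}
  =11\begin{vmatrix}-40/11&-13/11\\-1&-3/2\end{vmatrix}=47.
\]

We spell out the line $t=1$, which contains Andrews's problem. Let
\[
  U_p(n):=\frac{(-1)^p}{f_p(p,-\mu-3n)}
  \sum_{k=0}^pf_k(p,-\mu-3n)\binom{\mu+2n-1-2k}{n-k}.
\]

\begin{cor}\label{cor.t1}
Let $\omega=\pm1$ and $n\geq s\geq1$. Put $K=n-s+1$, $p=\lfloor K/2\rfloor$,
$c=-\mu-3n$, and $\eta=(-1)^n\omega$. Then
\[
  \frac{D^\omega_{s,1}(n)}{A_K(c,\eta)}=
  \begin{cases}
    (-1)^KU_p(n), & \text{if }\eta=-1,\\[2pt]
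    -U_{p-1}(n-1), & \text{if $\eta=1$ and $K$ is even},\\[4pt]
    \dfrac{(-1)^n(1-\mu)\,h_p(c+1)}{2(c+3p+1)}\,f_{s-1}(-p-1,4-\mu-3s),
      & \text{if $\eta=1$ and $K$ is odd}.
  \end{cases}
\]
\end{cor}
\begin{proof}
The first two cases are immediate from Theorem~\ref{thm.main}(A). In the third
case, \eqref{eq.Lres} and Lemma~\ref{lem.comm} give
\[
  2(c+3p+1)\,L_0(B_K)=(-1)^n\Res\,\ph^{-n-1}Z\bigl(H_p^{c+1}+R_p^{c+1}\bigr)\,dz.
\]
Since $Z\ph^k\,dz=(3k+c+1)\ph^k\,d\ph$ and $n>p$, the residue equals
$(1-\mu)[\ph^n]R_p^{c+1}$. Now apply Lemma~\ref{lem.pade}.
\end{proof}

The third case evaluates the determinants of~\cite[Conj.~20]{KT19} and, after
switching $s$ and $t$, those of~\cite[Conj.~37]{Krattenthaler05}. Their product
formulas were first proved in~\cite{DKTW}, by the holonomic ansatz.

\section{One Sum Suffices}\label{sec.one}

Let
\[
  X_p:=\frac12+\sum_{k=0}^pY_k,\qquad
  Y_k:=\frac{(\mu+4k+1)\,(\frac12)_k^2\,(\frac{\mu+1}2)_k\,(\mu-1)_{3k+1}}
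            {8\,k!\,(\frac\mu2+1)_k^2\,(\frac{\mu+1}2)_{3k+2}}.
\]
We use the formula of Koutschan and
Thanatipanonda~\cite[Eq.~(4.1) and Thm.~13]{KT19} in the form
\begin{equation}\label{eq.KT}
  D^1_{1,1}(2p+2)=X_p\,D^1_{0,0}(2p+3).
\end{equation}
(In their notation, $Y_0=(\mu-1)/(4R_{0,0}(1))$, and $Y_k/Y_{k-1}$ is
$R_{1,0}(k)R_{0,1}(k)$ divided by $R_{0,0}(2k-1)R_{0,0}(2k)^2R_{0,0}(2k+1)$.)
Our aim is to express all the sums in Theorem~\ref{thm.main}(A) by $X_p$ and $Y_p$.

For a power series $G$ in $\ph$ write
\[
  [G]_k:=[\ph^k]G=\Res\,\ph^{-k-1}\vt G\,dz,\qquad
  \br G_k:=\Res\,\ph^{-k-1}G\,dz=\sum_{l\geq0}\binom{2l}l[G]_{k-l}.
\]
Put $W^c_p:=T_cH^c_p=H^c_p+R^c_p$, $c_p:=-\mu-6p-3$, and $h:=h_p(c_p)$. By
Theorem~\ref{thm.main}(A) and~\eqref{eq.Lres}, the two determinants
in~\eqref{eq.KT} are $A_{2p+2}(c_p-3,1)$ times $\br{W_p^{c_p}}_{2p+1}$ and
times~$h$, respectively. Hence
\begin{equation}\label{eq.base}
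  \br{W_p^{c_p}}_{2p+1}=hX_p=X_p\br{R_p^{c_p}}_{2p+1}.
\end{equation}

Let $\F=\C(p,\mu)$. From now on, identities with coefficients in $\F$ are meant to
hold for all large integers~$p$. Shifting $p$ by an integer, or $\mu$ by an even
integer, multiplies $h$ and $Y_p$ by nonzero elements of~$\F$.

\begin{lem}\label{lem.contig}
Fix integers $i,j,e$, and let $q=p+i$, $c=c_p+2j$, and $k=2q+e$. Then
\[
  [W^c_q]_k=[R^c_q]_k\in\F h,\qquad \br{R^c_q}_k\in\F h,\qquad
  \br{W^c_q}_k-X_p\br{R^c_q}_k\in\F hY_p.
\]
\end{lem}
\begin{proof}
The first two claims follow from Lemma~\ref{lem.pade}. For the third we need three
relations. The first two are
\begin{equation}\label{eq.rel}
  (1-\ph)H^{c+2}_q=H^c_{q+1}+\frac{h_q(c+2)}{h_q(c)}H^c_q,\qquad
  \ph^2H^{c+6}_{q-1}=H^c_{q+1}+\frac{h_{q-1}(c+6)}{h_q(c)}H^c_q.
\end{equation}
To prove them, expand the left sides in $H^c_0,\dots,H^c_{q+1}$, apply $T_c-1$, and
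compare the terms of order at most $2q+1$. This uses Lemmas~\ref{lem.comm}
and~\ref{lem.pade} and $1-\ph=(z-\xi)(z-\bar\xi)$. Applying $T_c$ shows
that~\eqref{eq.rel} also holds for $W$ and for~$R$.

For $G=H^c_q$ and $G=R^c_q$, and hence for $G=W_q^c$, we have
$\alpha(x)[G]_x=\beta(x-1)[G]_{x-1}$ for all $x\in\Z$, where
\[
  \alpha(x)=x(x-2q-1)(x+c+2q),\qquad
  \beta(x)=4(x-q)\bigl(x+\tfrac c2\bigr)\bigl(x+\tfrac c2+q+\tfrac12\bigr).
\]
The expression
\[
  \gamma:=-\frac{2\alpha(k-l)+(4l-2)\alpha(k)}{l}
  +\frac{\beta(k-l)-2(l-1)\beta(k-\frac32)}{2l-3}
\]
has no poles in $l$ and is bounded as $l\to\infty$, so it does not depend on $l$.
Let $u_l$ and $v_l$ be the coefficients of $x^l$ in $(1-4x)^{-1/2}$ and in
$(1-4x)^{1/2}$. Then
\[
  \alpha(k-l)v_l-\beta(k-l)v_{l-1}
  =\alpha(k)u_l+\gamma u_{l-1}+4\beta(k-\tfrac32)u_{l-2}.
\]
This is trivial for $l\leq0$, and for $l\geq1$ it is the definition of $\gamma$
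multiplied by $u_{l-1}$. Multiply by $[G]_{k-l}$ and sum over $l$. The left side
telescopes to $0$, which gives the third relation:
\begin{equation}\label{eq.rec}
  \alpha(k)\br G_k+\gamma\br G_{k-1}+4\beta(k-\tfrac32)\br G_{k-2}=0.
\end{equation}
Here $\beta(k-\frac32)\neq0$ in $\F$, and $\alpha(k)=0$ exactly when $e=1$.

For $e\leq0$ we have $\br{R^c_q}_k=0$. Apply $\br\cdot_{2p+1}$ to the second
relation in~\eqref{eq.rel} for $W$, with $q=p$ and $c=c_p$. By~\eqref{eq.base} we
get
\[
  \br{W^{c_p}_{p+1}}_{2p+1}=h_{p-1}(c_{p-1})\,(X_{p-1}-X_p)=-h_{p-1}(c_{p-1})\,Y_p.
\]
After shifting $p$ and $\mu$, this proves the claim for $e=-1$, with a nonzero
value. Therefore $\gamma\neq0$ in~\eqref{eq.rec} at $k=2q+1$, and the claim follows
for $e=0$. Running~\eqref{eq.rec} downwards gives all $e\leq0$.

For $e=1$ the claim holds at $(q,c)=(p,c_p)$ by~\eqref{eq.base}. Apply
$\br\cdot_{2q+1}$ to~\eqref{eq.rel} for $W$ and for $R$. By the cases $e\leq0$, the
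claims at $(q,c)$, at $(q,c+2)$, and at $(q-1,c+6)$ are equivalent. This settles
$e=1$, and running~\eqref{eq.rec} upwards gives all $e\geq2$.
\end{proof}

In the rest of the paper, $c_p$, $h$, $X_p$, and $Y_p$ are taken at $\mu$ if
$\omega^3=1$, and at $\mu+1$ if $\omega^3=-1$.

\begin{thm}\label{thm.one}
Fix $s\geq t\geq0$, a sixth root of unity $\omega$, and the parity of $n$, and let
$p=\lfloor n/2\rfloor$. There is a polynomial $P\in\F[X,Y]$ of degree at most $t$
such that, for all large $n$,
\[
  D^\omega_{s,t}(n)=\eta^{-K}A_K(c,\eta)\,h^t\,P(X_p,Y_p),
\]
where $K,c,\eta$ are as in Theorem~\ref{thm.main}(A).
\end{thm}
\begin{proof}
For $t=0$ we can take $P=0$ or $P=1$. Let $t\geq1$. By~\eqref{eq.Lres}, the small
determinant in Theorem~\ref{thm.main}(A) is a nonzero constant times the
determinant with entries
\begin{equation}\label{eq.entry}
  \Res\,\ph^{-M}\pi\,T_cB_N\,dz.
\end{equation}
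Here $N$ runs through $N_0,\dots,N_{t-1}$, and $\pi$ runs through the first $t$ of
the polynomials $1,\vt,\ph,\vt\ph,\ph^2,\dots$.

By Definition~\ref{def.B}, $B_N$ is a sum of at most two terms
$\mathcal DH_q^{c'}$. In each of them, $\mathcal D$ is a differential operator with
coefficients in $\F[z]$, and $q-p$ and $c'-c$ are fixed integers. The corresponding
terms of $T_cB_N$ and $S_N$ are $-\eta\mathcal DW_q^{c'}$ and
$-\eta\mathcal DR_q^{c'}$. The integer $c'-c$ is even exactly when $\eta^3=-1$.
Since $\eta^3=(-1)^{M+1}\omega^3$, the difference $c'-c_p$ is a fixed even integer.

Split the operator $\pi\mathcal D$ into its even and odd parts with respect to
$z\mapsto1-z$, and integrate by parts in~\eqref{eq.entry}. The adjoint of the even
part maps $\ph^{-M}$ to a Laurent polynomial in $\ph$. The adjoint of the odd part
maps it to $\vt$ times such a polynomial. So the two parts contribute $\F$-linear
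combinations of terms $\br{W_q^{c'}}_k$ and $[W_q^{c'}]_k$, respectively, with
$k-2q$ bounded. By Lemma~\ref{lem.contig}, every entry lies in
$h(\F+\F X_p+\F Y_p)$, and the theorem follows.
\end{proof}

The proof yields more information, which we record for later use. The even and odd
parts of the operators $\mathcal D$ give a decomposition
$S_N=S_{N,0}+\vt S_{N,1}$ into series $S_{N,0},S_{N,1}$ in $\ph$. Likewise write
$\pi=\pi_0+\vt\pi_1$ with polynomials $\pi_0,\pi_1$ in $\ph$. Expanding
$\vt=\sqrt{1-4\ph}$, define
\[
  E_j(\pi):=[\ph^j]\bigl(X\pi_0/\vt+\pi_1\bigr),\qquad
  O_j(\pi):=[\ph^j]\bigl(\pi_0+X\vt\pi_1\bigr).
\]
Setting $Y=0$ replaces $\br W_k$ by $X\br R_k$ and $[W]_k$ by $[R]_k$. So
$P(X,0)$ is, up to a nonzero factor free of $X$, the determinant whose row $N$ is
the functional
\begin{equation}\label{eq.row}
  \sum_{j\geq0}\Bigl([S_{N,0}]_{M-1-j}\,E_j+[S_{N,1}]_{M-1-j}\,O_j\Bigr).
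\end{equation}

\section{The Complete List of Product Formulas}\label{sec.class}

In order to prove that no product formula exists, we have to say what one is.

\begin{defn}\label{def.prod}
For a sequence $g(p)$ in $\C(\mu)$ put $\Delta_dg(p)=g(p+d)/g(p)$. We say that $g$
\emph{has a product formula} if it is eventually zero, or if it is eventually
nonzero and there are $d\geq1$ and $k\geq0$ such that $\Delta_d^kg$ eventually
agrees with an element of $\F$ on each residue class modulo~$d$.
\end{defn}

The eventually nonzero sequences with a product formula form a multiplicative
group. It contains all hypergeometric terms, such as $h$ and $Y_p$. It also
contains the prefactor $A_K(c,\eta)$ of Theorem~\ref{thm.one}. Indeed, up to powers
of constants and finitely many gamma factors, $A_K$ is a quotient of products
$\prod_{j\leq p}\Gamma(uj+vp+w)$ with integers $u\neq0$ and $v$. For suitable $d$,
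the operator $\Delta_d$ telescopes such a product to a fixed number of gamma
factors.

The following families have product formulas; the references cover $\omega=\pm1$.
\begin{center}
\begin{tabular}{c|ll}
Family & Condition & Reference\\ \hline
I   & $t=0$ & \cite{Andrews79,CEKZ,KT19,DKTW}\rule{0pt}{12pt}\\
II  & $t=1$ and $\omega=(-1)^s=(-1)^n$ & \cite{KT13,DKTW}\\
III & $s=t=1$, $\omega=-1$, $n$ even & \cite[Thm.~2]{KT13}\\
IV  & $s=t=2$, $\omega=-1$, $n$ odd & \cite[Thm.~5]{KT13}
\end{tabular}
\end{center}
We shall show that there are no others. The first step is an argument from Karr's
theory of summation in difference fields~\cite{Karr}.

\begin{lem}\label{lem.karr}
If $P\in\F[X,Y]$ has positive degree in $X$, then $P(X_p,Y_p)$ has no product
formula.
\end{lem}
\begin{proof}
A shift of $\mu$ is irrelevant here. We have
\[
  r:=\frac{Y_{p+1}}{Y_p}=\frac{\mu+4p+5}{\mu+4p+1}\cdot\frac{r_1(p)}{r_2(p)},
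\]
where $r_1(p)=(p+\frac12)^2(p+\frac{\mu+1}2)(3p+\mu)_3$ and
$r_2(p)=(p+1)(p+\frac\mu2+1)^2(3p+\frac{\mu+5}2)_3$. Let $\tau$ be the automorphism
of $\F(X,Y)$ given by $p\mapsto p+1$, $Y\mapsto rY$, $X\mapsto X+rY$. Fix $d\geq1$.

(i) \emph{No element $aY^j$ with $a\in\F^\times$ and $j\neq0$ is fixed by
$\tau^d$.} The orders of $r$ at the points $p\in\frac12+\Z$ add up to $2$, whereas
those of $\tau^d(a)/a$ add up to $0$.

(ii) \emph{No monic polynomial of positive degree in $\F(Y)[X]$ is fixed by
$\tau^d$.} If $X^l+aX^{l-1}+\cdots$ is fixed, then so is $X+a/l$. Expanding $a$ as
a Laurent series in $Y$, we find a fixed element $g\in X+\F Y$. Then
$\tau g-g\in\F Y$ is fixed, so $\tau g=g$ by~(i). This means that $Y_p$ has an
antidifference in $\F Y_p$. The polynomials $r_1(p)$ and $r_2(p+i)$ are coprime for
all $i\in\Z$. By Gosper's criterion~\cite{Gosper} there is therefore a polynomial
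$x(p)$ with
\[
  r_1(p)\,x(p+1)-r_2(p-1)\,x(p)=\mu+4p+1.
\]
But if $x$ has leading term $x_0p^l$, the left side has leading term
$27(l+2)x_0p^{l+5}$, a contradiction.

(iii) \emph{No nonzero element of $\F[X,Y]$ vanishes at $(X_p,Y_p)$ for all large
$p$ in a residue class modulo~$d$.} Such elements, together with $0$, form a
$\tau^d$-stable ideal $I$. Suppose that $I\neq0$. The monic generator of
$I\,\F(Y)[X]$ is fixed by $\tau^d$, so it is $1$ by~(ii). Hence $I\cap\F[Y]$ has a
monic generator $g$, and $g/Y^{\deg g}$ is fixed. By~(i), $g$ is a power of $Y$,
which contradicts $Y_p\neq0$.

Now suppose that $P(X_p,Y_p)$ has a product formula. By~(iii) it is not eventually
zero, and for some $d$ and $k$ we have
\[
  \prod_{i=0}^k(\tau^{di}P)^{(-1)^{k-i}\binom ki}\in\F^\times.
\]
Let $P_0$ be an irreducible factor of $P$ that involves $X$. By~(ii), the
polynomials $\tau^{di}P_0$ are pairwise non-associate. So we can choose $P_0$ such
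that no $\tau^{di}P_0$ with $i>0$ divides $P$. Then $\tau^{dk}P_0$ divides
$\tau^{di}P$ for $i=k$ and for no smaller $i$, a contradiction.
\end{proof}

\begin{thm}\label{thm.class}
Fix $s\geq t\geq0$, a sixth root of unity $\omega$, and the parity of $n$. As a
sequence in $p=\lfloor n/2\rfloor$, the determinant $D^\omega_{s,t}(n)$ has a
product formula if and only if it belongs to one of the Families~I--IV.
\end{thm}
\begin{proof}
Families~I and~II have product formulas by Theorem~\ref{thm.main} and
Corollary~\ref{cor.t1}. Families~III and~IV will appear in Case~3 below. In all
other cases we show that the polynomial $P$ of Theorem~\ref{thm.one} involves $X$,
which suffices by Lemma~\ref{lem.karr}. Let $t\geq1$.

Write $\Lim$ for $\lim_{p\to\infty}\lim_{\mu\to\infty}$. Put
$\varepsilon_l=2^{-l}/l!$ for $l\geq0$, and $\varepsilon_l=0$ for $l<0$. As
$c\to\infty$ we have $f_l(-q-1,c)\sim c^l(q+1)_l/\bigl(l!\,(2q+2)_l\bigr)$, and the
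factor after $c^l$ tends to $\varepsilon_l$ as $q\to\infty$. For $\eta\neq-1$ and
$N\in\{N_0,\dots,N_{t-1}\}$, Lemma~\ref{lem.pade} and~\eqref{eq.S} therefore give
\begin{equation}\label{eq.lim}
  \Lim\frac{\bigl([S_{N,0}]_{N'+l},\ [S_{N,1}]_{N'+l}\bigr)}{\nu_N\,c^l}
  =\varepsilon_l\left(\frac{1+(-1)^N\eta}2,\ \frac{1-(-1)^N\eta}2\right),
\end{equation}
and for $l<0$ both coefficients are zero. For $\eta=1$ this is immediate. For
$\eta=-\xi$ use $\xi^2(z-\xi)=\frac{1+\xi}2+\frac{1-\xi}2\vt$; only the derivative
term of $V$ survives in the limit. For $\eta=\xi$, each of the two terms
in~\eqref{eq.S} satisfies~\eqref{eq.lim} when normalized by its own lowest
coefficient, and their shares of $\nu_N$ tend to $\frac13$ and $\frac23$, in some
order. For $\eta=-1$, formula~\eqref{eq.lim} holds with $\eta$ replaced by $1$ on
the right. We shall also use that, for distinct integers $x_1,\dots,x_k\geq0$,
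\begin{equation}\label{eq.vdm}
  \det_{1\leq i\leq k,\ 0\leq j<k}(\varepsilon_{x_i-j})\neq0,
\end{equation}
as this is a Vandermonde determinant up to row and column factors.

Since $M=K+s$, all rows satisfy $N'\leq M-1$, unless $\eta=-1$, $s=t$, and $M$ is
odd. We call the latter situation \emph{degenerate}. Equivalently, $\omega=-1$,
$s=t$, and $n+t$ is odd.

\emph{Case 1: $\eta\neq\pm1$.} In~\eqref{eq.row}, divide row $N$ by
$\nu_Nc^{M-1-N}$, and multiply the columns $\ph^j$ and $\vt\ph^j$ by $c^j$. Put
$u=(1+\eta)/2$ and $v=(1-\eta)/2$. Under $\Lim$, the entries in these two columns
become $\varepsilon_{M-1-N-j}$ times $(uX+v,\,vX+u)$ if $N$ is even, and times
$(vX+u,\,uX+v)$ if $N$ is odd. Column operations within each pair separate the even
rows from the odd ones. We have $(uX+v)^2-(vX+u)^2=\eta(X^2-1)$. So
by~\eqref{eq.vdm} the limit determinant is a nonzero multiple of
$(X^2-1)^{\lfloor t/2\rfloor}$, with an extra factor $uX+v$ or $vX+u$ when $t$ is
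odd. As $uv\neq0$, it involves~$X$.

\emph{Case 2: $\eta=\pm1$, not degenerate.} Let $m_0$ and $m_1$ be the numbers of
even and odd indices among the $N_i$. Then $-1\leq m_0-m_1\leq2$, and the value
$-1$ occurs only when $\eta=1$ and $K$ is odd. In~\eqref{eq.row}, the even rows
involve only the $E_j$, and the odd rows involve only the $O_j$. Divide row $N$ by
$\nu_N$, and expand by the Cauchy--Binet formula. A term corresponds to a choice of
$m_0$ functionals $E_j$, $j\in I$, and $m_1$ functionals $O_j$, $j\in J$. Fix a
large $p$. As $\mu\to\infty$, the coefficient of this term is $O(c^w)$, where
\[
  w=\sum_N(M-1-N')-\sum_{j\in I}j-\sum_{j\in J}j.
\]
The exponent is maximal only for $I=\{0,\dots,m_0-1\}$ and $J=\{0,\dots,m_1-1\}$.
For this choice the order is attained, by~\eqref{eq.lim} and~\eqref{eq.vdm}. So it
suffices to see whether the determinant $\Omega(X)$ of the functionals
$E_0,\dots,E_{m_0-1},O_0,\dots,O_{m_1-1}$ involves~$X$.

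Both $E_j$ and $O_j$ vanish on multiples of $\ph^{j+1}$. On the pair
$(\ph^j,\vt\ph^j)$, the functionals $E_j$, $O_j$, and $E_{j+1}$ take the values
$(X,1)$, $(1,X)$, and $(2X,0)$. Hence $\Omega(X)$ equals
$\pm(X^2-1)^{\min(m_0,m_1)}$ times $1$, $1$, $X$, $2X$ for $m_0-m_1=-1,0,1,2$,
respectively. It is constant only for $(m_0,m_1)=(0,1)$. This means that $t=1$,
$\eta=1$, and $K$ is odd, which is Family~II.

\emph{Case 3: degenerate.} The last row belongs to $B_{2q}=H_q^c$ with $2q=M-1$.
Since $R_q^c$ has order $M$, its entries~\eqref{eq.entry} are
$\ell(\pi):=\br{\pi_0H^c_q}_{2q}$ for large $p$. They lie in $\F hY_p$ by
Lemma~\ref{lem.contig}. Thus $P=YP_1$, and $P_1(X,0)$ is proportional to the
determinant formed by $\ell$ and the other rows~\eqref{eq.row}. We have
$\ell(\vt\ph^j)=0$. As $\mu\to\infty$, we have $H_q^c\to(-\ph)^q$, and therefore
$\ell(\ph^j)\to(-1)^q\binom{2q-2j}{q-j}\neq0$.

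Let $k=\lfloor(t-1)/2\rfloor$. Among the other $t-1$ rows, $k$ are odd and $k$ or
$k+1$ are even. The argument of Case~2 applies to them, with $\ell$ as an additional
row of $\Omega$, and gives $\Omega(X)=\pm(X^2-1)^k\,\ell(\ph^k)$. So $P$ involves
$X$ when $t\geq3$. For $t=1$ the determinant of the entries~\eqref{eq.entry} is
$\ell(1)$, and for $t=2$ it is $-\ell(1)\,[R^c_{q-1}]_{2q}$. In both cases
$P\in\F Y$, so there is a product formula. These are Families~III and~IV.
\end{proof}

By Proposition~\ref{prop.easy}(b), this settles the quadrant $s,t\geq0$. In
particular, the small determinant in Theorem~\ref{thm.main}(A) can be replaced by a
product only in the listed families.

Several questions remain open. Theorem~\ref{thm.class} concerns the dependence on
$n$, in the sense of Definition~\ref{def.prod}. It does not describe the
factorization of $D^\omega_{s,t}(n)$ as a polynomial in $\mu$ for an individual
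$n$. For negative $s$ we have the evaluation in Theorem~\ref{thm.main}(B), but we
have not proved analogs of Theorems~\ref{thm.one} and~\ref{thm.class}. Finally, the
question about $q$-analogs raised in~\cite{KT19} is not addressed here.

\end{document}
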